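# The last generation of a conditioned critical tree: universality, exact rate, and uniform asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of deepest vertices in a size-conditioned Galton–Watson tree converges in law for every critical offspring distribution, with no further moment assumption. In the domain of attraction of a stable law of index $\alpha\in(1,2]$, we obtain an expansion to all orders and show that the total variation distance to the limit is asymptotic to a positive constant times $1/n$. For binary trees with $n$ internal nodes, we count those with $2m$ deepest leaves asymptotically, uniformly for $m\le n^{1-\varepsilon}$. Finally, we show that convergence can fail without criticality, and can be arbitrarily slow under criticality alone.

## 1. Introduction

Let $\xi$ have law $(p_k)_{k\ge0}$ and generating function $f$. Except in Theorem 4 and its proof, $\xi$ is *critical*: $\mathbb E\xi=1$ and $p_1<1$. Let $T$ be the Galton–Watson tree with offspring $\xi$. Write $Z_k$ for the size of generation $k$, and $L$ for the size of the last nonempty generation.

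Put $t_n=\mathbb P(|T|=n)$ and $d=\gcd\{k\ge1:p_k>0\}$. Call $n$ *admissible* if $n\equiv1 \pmod d$. Then $t_n>0$ for all large admissible $n$, and limits are taken along these. Let $L_n$ have the law of $L$ given $|T|=n$.

There is a unique series $U(s)=\sum_{m\ge1}\pi_ms^m$ with nonnegative coefficients, convergent for $|s|<1$, such that
$$U(f(s))=U(s)+1.\tag{1}$$
The sequence $\pi$ is the classical stationary measure of the process [3, 11, 13]. Since $U(p_0)=1$, the numbers $q_m=p_0^m\pi_m$ form a probability distribution $q$.

### Previous results

Kesten and Pittel [12] proved a conjecture of Wilf by showing that $L_n$ converges in law when $\mathbb E\xi^{3+\delta}<\infty$ for some $\delta>0$. They identified the limit by a functional equation and bounded the error. Their proof goes through a joint local limit theorem for size, height and $L$. They indicate that the method extends, with weaker estimates, to finite variance.

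Bodini, Genitrini and Nurligareev [4] studied the number $X_n$ of deepest leaves of a uniform plane binary tree with $n$ internal nodes. This is $L_{2n+1}$ for $f(s)=(1+s^2)/2$. For fixed $m$ they proved $\mathbb P(X_n=2m)\to\kappa^{[m]}$, with an equation equivalent to (1). They also proved
$$\kappa^{[m]}=4^{1-m}\bigl(1-\tfrac1{4m}+O(m^{-A})\bigr)\quad\text{for every }A.$$

### New results

To my knowledge, the following theorems are new, apart from the cases of Theorem 1 covered above. They do not address the joint law with the height, which [12] does.

**Theorem 1 (universality).** *For every critical offspring law and every $0<y<1/p_0$,*
$$\sum_{m\ge1}y^m\,\bigl|\mathbb P(L_n=m)-q_m\bigr|\longrightarrow0.$$
*In particular, $L_n\to q$ in total variation and with all moments.*

The range of $y$ is optimal, since (1) forces $U(1^-)=\infty$.

Write $\mathbb P_j$ for the law of a forest of $j$ independent trees. For $j,m\ge1$ set
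$$G(j,m)=\sum_{k\ge0}\mathbb P_j(Z_k=m),\qquad D(j,m)=G(j,m)-\pi_m .$$
Define $\pi^{(0)}=\pi$ and, recursively,
$$\pi^{(r)}_m=-\sum_{i=1}^r\ \sum_{j\in d\mathbb N}\binom{j/d}{i}\pi^{(r-i)}_jD(j,m).\tag{2}$$
Let $\Delta x_n=x_{n+d}-x_n$ and $(x)_r=x(x+1)\cdots(x+r-1)$.

**Theorem 2 (all orders).** *Suppose $\mathbb E\xi^{1+\gamma}<\infty$ for some $\gamma\in(0,1]$. Then the series (2) converge absolutely, and each $\pi^{(r)}_m$ is polynomially bounded in $m$.*

*(a) For integers $A\ge0$ and $R\ge2A+3$ there is $B$ such that, uniformly in $m\ge1$ and admissible $n\ge2$,*
$$\mathbb P(|T|=n,\,L=m)=p_0^m\Bigl(\sum_{r<R}\pi^{(r)}_m\Delta^rt_n+O(m^Bn^{-A})\Bigr).$$

*(b) Suppose $\xi$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$; this includes every law of finite variance. Then $\Delta^rt_n/t_n\sim(-d)^r(1+1/\alpha)_r\,n^{-r}$. For every $R\ge1$ there is $B$ such that, uniformly in $m$,*
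$$\mathbb P(L_n=m)=p_0^m\Bigl(\sum_{r<R}\pi_m^{(r)}\frac{\Delta^rt_n}{t_n}+O(m^Bn^{-R})\Bigr).$$
*With $b_m=\sum_j j\pi_jD(j,m)$,*
$$n\,d_{\rm TV}(L_n,q)\longrightarrow\frac{1+1/\alpha}{2}\sum_mp_0^m|b_m|\in(0,\infty).$$

For binary trees, $t_{2n+1}$ is proportional to $\int_0^1x^{n-1/2}(1-x)^{1/2}dx$. The limit theorem of [4] is therefore the first term of
$$\mathbb P(X_n=2m)=4^{-m}\Bigl(\sum_{r<R}(-1)^r\pi^{(r)}_{2m}\frac{(3/2)_r}{(n+2)_r}+O(m^Bn^{-R})\Bigr).\tag{3}$$
No logarithms or half-integer powers of $n$ occur.

Next we let $m$ grow with $n$. Let $N(n,m)$ be the number of plane binary trees with $n$ internal nodes and $2m$ deepest leaves. Let $\mathsf C(x)$ be the Catalan series. For integer $a\ge1$ and real $b>0$ put
$$F(a,b)=[x^a]\mathsf C(x)^b=\frac b{a!}\prod_{i=1}^{a-1}(a+b+i),$$
and define
$$M(n,m)=\frac1m\int_0^12^t\,F(n+1-2m,\,2m-t)\,dt .$$

**Theorem 3 (binary trees).** *Fix $\varepsilon,A>0$. Uniformly for large $n$ and $1\le m\le n^{1-\varepsilon}$,*
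$$N(n,m)=M(n,m)\bigl(1+O(m^{-A})\bigr),$$
$$M(n,m)=\frac{1-\frac1{4m}}{n+1-m}\binom{2n+2-2m}{n+1}\Bigl(1+O\Bigl(\frac mn\Bigr)\Bigr).\tag{4}$$
*In particular, $\mathbb P(X_n=2m)\sim\kappa^{[m]}e^{-m^2/n}$ whenever $m=o(n^{2/3})$.*

Thus the limiting tail of [4] describes finite trees for $m=o(\sqrt n)$, and stops doing so at $m\asymp\sqrt n$.

**Theorem 4 (limits of universality).**

*(a) If $p_0,p_1>0$, $\mathbb E\xi<1$, and $p_k=ck^{-4}$ for all large $k$ with $c>0$, then $L_n$ does not converge in law.*

*(b) For every positive sequence $r_n\to0$ there is a critical law with $d_{\rm TV}(L_n,q)>r_n$ for infinitely many $n$.*

The main idea is to index generations by the cumulative population, so that no information about the height is needed. Below, $c,C$ are positive constants that may depend on the offspring law and on fixed parameters.

## 2. Preliminaries

Let $f_k$ be the $k$th iterate of $f$, and let $s_k=f_k(0)\uparrow1$.

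We recall why (1) has at most one solution. For $0\le s\le s_1$ we have $U(s)=U(f_k(s))-U(s_k)$ and $U(s_k)=k$. Convexity gives
$$\frac{f_k(s)-s_k}{s_k-s_{k-1}}\le U(s)\le\frac{f_k(s)-s_k}{s_{k+1}-s_k}.$$
The ratio of the denominators tends to $f'(1)=1$. This determines $U$ on $[0,s_1]$, hence everywhere.

We use two standard facts valid for every critical law, Dwass's formula and the strong ratio theorem (see [1, §4.3]). With independent copies $\xi_i$ of $\xi$,
$$nt_n=\mathbb P(\xi_1+\dots+\xi_n=n-1),\qquad t_{n+d}/t_n\to1.\tag{5}$$

Let $S_k=Z_0+\dots+Z_k$. For $n,m\ge1$ define
$$g_n(m)=\sum_{k\ge0}\mathbb P(Z_k=m,\ S_k=n).$$
For fixed $n$, these events are disjoint as $(k,m)$ varies, because $S_k$ increases strictly until extinction. For $n\ge2$, $g_n(m)$ vanishes unless $n$ is admissible and $d\mid m$. With $p(j,m)=[s^m]f(s)^j$, the Markov property gives
$$\mathbb P(|T|=n,\,L=m)=p_0^mg_n(m),\qquad g_{n+m}(m)=\sum_{j\ge1}g_n(j)p(j,m).\tag{6}$$
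For binary trees, this recurrence appears in [5].

## 3. Proof of Theorem 1

Put $V_n(s)=t_n^{-1}\sum_mg_n(m)s^m$, so that $V_n(p_0)=1$. By (6) and Cauchy's estimates, it suffices to prove that $V_n\to U$ locally uniformly in the unit disc.

**Step 1: compactness.** For $0<z<1$ let $\sigma(z)=\mathbb Ez^{|T|-1}$. By the branching property and the disjointness noted above,
$$\sum_mg_n(m)\sigma(z)^m=\mathbb E\bigl[z^{|T|-n};\ S_k=n\text{ and }Z_k>0\text{ for some }k\bigr]\le\sum_{i\ge0}t_{n+i}z^i .$$
By (5), for each $\eta>0$ and all large $n$ we have $t_{n+id}\le(1+\eta)^it_n$ for every $i\ge0$. Hence $\limsup_nV_n(\sigma(z))\le1/(1-z^d)$. Since $\sigma(z)\to1$ as $z\uparrow1$,
$$C_s:=\limsup_nV_n(s)<\infty\qquad(0<s<1).$$

By Montel's theorem and a diagonal argument, any sequence of admissible $n\to\infty$ has a subsequence along which $V_{n+i}$ converges locally uniformly for every $i\in d\mathbb Z$. Write the limit as $\sum_ma_i(m)s^m$, and set $a_i=0$ for $i\notin d\mathbb Z$. Then
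$$\bar a(j):=\sup_ia_i(j)\le C_ss^{-j}\qquad(0<s<1).\tag{7}$$
Passing to the limit in (6), using (5) and the locally uniform convergence of $V_{n+i}\circ f$, gives
$$a_{i+m}(m)=\sum_ja_i(j)p(j,m)\qquad(i\in\mathbb Z,\ m\ge1).\tag{8}$$

**Step 2: shift invariance.** We use a switching argument in the spirit of the ratio theorems of Chung–Erdős [6] and Kesten [10]. With $S'_k=Z_1+\dots+Z_k$, iterating (8) gives
$$a_i(m)=\sum_j\mathbb E_j\bigl[a_{i-S_k'}(j);\,Z_k=m\bigr].\tag{9}$$

Fix $e\ge1$ with $p_e>0$, and let $k\ge2$. Under $\mathbb P_j$, let $jp_0X$ be the number of trees that are single vertices. Let $jp_ep_0^eY$ be the number consisting of a root with $e$ leaf children. Neither kind contributes to $Z_k$, and they contribute $0$ and $e$ respectively to $S'_k$. By exchangeability,
$$\mathbb E_j\bigl[Ya_{i-S'_k}(j);Z_k=m\bigr]=\mathbb E_{j-1}\bigl[a_{i-e-S_k'}(j);Z_k=m\bigr]=\mathbb E_j\bigl[Xa_{i-e-S'_k}(j);Z_k=m\bigr].$$

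The variables $X,Y$ are bounded uniformly in $j$. For $\eta>0$, let $\mathcal B$ be the event that $|X-1|>\eta$ or $|Y-1|>\eta$. Hoeffding's inequality gives $\mathbb P_j(\mathcal B)\le4e^{-c_\eta j}$. Summing the last identity over $j$ and using (9), we get
$$|a_i(m)-a_{i-e}(m)|\le2\eta\,\bar a(m)+C\sum_j\bar a(j)\,\mathbb P_j(\mathcal B,\,Z_k=m).$$
By (7) with $s$ close to $1$, the series $\sum_j\bar a(j)\mathbb P_j(\mathcal B)$ converges. Extinction is almost sure, so the last sum tends to $0$ as $k\to\infty$ by dominated convergence.

Letting $\eta\to0$ gives $a_i=a_{i-e}$. This holds for every $e\ge1$ in the support of $\xi$, so $a_i=a_0$ for all $i\in d\mathbb Z$.

**Step 3: identification.** We now have $a_m(m)=a_0(m)$ for all $m$, both sides being zero if $d\nmid m$. So (8) says that $V(s)=\sum_m a_0(m)s^m$ satisfies $V(s)=V(f(s))-V(p_0)$. Since $V(p_0)=1$, uniqueness in (1) gives $V=U$. Every subsequential limit is therefore $U$. ∎

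## 4. Two estimates

The convergence $G(j,m)\to\pi_m$ as $j\to\infty$ belongs to the classical potential theory of the process [2, 11]. We need a superpolynomial rate.

**Lemma 5.** *Suppose $\mathbb E\xi^{1+\gamma}<\infty$ with $0<\gamma\le1$. Then $\pi_m\le Cm$, and for every $A\ge0$,*
$$|D(j,m)|\le C_A\,m^{1+2A/\gamma}j^{-A}\qquad(j,m\ge1).$$

*Proof.* **Step 1: crude bounds.** Put $v(s)=f(s)-s$ and $\delta(x)=1-f'(1-x)$. The function $\delta$ is increasing and concave, $\delta(0)=0$, and $v(1-x)=\int_0^x\delta$. Therefore
$$(1-p_1)x\le\delta(x)\le\mathbb E[\xi\min(1,\xi x)]\le Cx^\gamma,\qquad \tfrac12x\delta(x)\le v(1-x)\le x\delta(x).$$
In particular $v(1-x)\ge cx^2$. So $1/(1-s_k)$ increases by at least $c$ at each step, and $1-s_k\le C/k$.

Let
$$G_j(s)=\sum_mG(j,m)s^m=\sum_{k\ge0}\bigl(f_k(s)^j-s_k^j\bigr),\qquad D_j=G_j-U.$$
Telescoping gives $G_j(s_\ell)\le\ell=U(s_\ell)$ and $G_j(f(s))=G_j(s)+1-s^j$. Hence, for $|s|<1$,
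$$|D_j(s)|+|U(s)|\le\frac C{1-|s|},\qquad D_j(f(s))=D_j(s)-s^j,\qquad D_j(0)=0.\tag{10}$$
Cauchy's estimate gives $\pi_m+|D(j,m)|\le Cm$. This proves the lemma when $j$ is bounded or $m>j^{\gamma/2}$. Assume from now on that $j$ is large and $m\le j^{\gamma/2}$.

**Step 2: $D_j$ is almost constant on a small disc.** Let $k$ be the first index with $\epsilon:=1-s_k\le j^{-1/2}$. Then $k\le C\sqrt j$ and $\epsilon\ge(1-p_0)j^{-1/2}$. Write $\delta_0=\delta(\epsilon)$ and $h=\epsilon\delta_0$. Then $\delta_0\le Cj^{-\gamma/2}$ and $h\ge c/j$.

On the disc $|s-s_k|\le\epsilon/8$, termwise comparison of series and concavity give
$$|v'(s)|=|1-f'(s)|\le|1-s|\,\frac{\delta(1-|s|)}{1-|s|}\le2\delta_0 .$$
Since $h/2\le v(s_k)\le h$, it follows that $h/4\le|v(s)|\le2h$ on this disc.

Let $\mu(r)=\max_{|s-s_k|\le r}|D_j'(s)|$. Suppose $r+4h\le\epsilon/8$ and $|s-s_k|\le r$. Taylor's formula and Cauchy's estimate for $D_j''$ give
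$$\bigl|D_j(s+v(s))-D_j(s)-v(s)D_j'(s)\bigr|\le\frac{|v(s)|^2}{2}\cdot\frac{\mu(r+4h)}{2h}.$$
By (10), $|D_j(s+v(s))-D_j(s)|=|s|^j\le e^{-j\epsilon/2}$. Dividing by $|v(s)|$ yields
$$\mu(r)\le4h^{-1}e^{-j\epsilon/2}+\tfrac12\mu(r+4h).$$
Also $\mu(\epsilon/8)\le C\epsilon^{-2}$ by (10). Iterating $\lfloor1/(64\delta_0)\rfloor$ times from $r=\epsilon/16$, we obtain
$$\mu(\epsilon/16)\le C\exp(-cj^{\gamma/2}).$$

**Step 3: pulling back.** Let $\ell=\lfloor1/(16\delta_0)\rfloor$ and $|s|\le s_\ell$. Since $v$ decreases on $[0,1]$,
$$|f_k(s)-s_k|\le s_{k+\ell}-s_k\le\ell h\le\epsilon/16.$$
Moreover, $|f_i(s)|\le s_{k+\ell}\le1-\epsilon/2$ for $i\le k$. Iterating (10) at $s$ and at $0$ gives
$$D_j(s)=D_j(f_k(s))-D_j(s_k)+\sum_{i<k}\bigl(f_i(s)^j-s_i^j\bigr).$$
Thus
$$|D_j(s)|\le\mu(\epsilon/16)+2ke^{-j\epsilon/2}\le C\exp(-cj^{\gamma/2}).$$
Finally $1-s_\ell\le Cj^{-\gamma/2}$, so $s_\ell^{-m}\le C$. Cauchy's estimate gives $|D(j,m)|\le C\exp(-cj^{\gamma/2})$. ∎

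The second estimate says that $g_n(m)$ varies smoothly with $n$.

**Lemma 6.** *For every critical law and integers $A\ge0$, $R\ge2A+3$,*
$$|\Delta^Rg_n(m)|\le Cm^{A+1}n^{-A}\qquad(n,m\ge1).$$

*Proof.* Let $\varphi_k(z,\cdot)$ be the $k$th iterate of $s\mapsto zf(s)$. For $|z|,|s|\le1$ we have $\varphi_k(z,s)=\mathbb E[z^{S_k-Z_k}s^{Z_k}]$. So for $|z|\le1$ and $|s|<1$,
$$\sum_{k\ge0}\bigl(\varphi_k(z,s)-\varphi_k(z,0)\bigr)=\sum_mH_m(z)s^m,\qquad H_m(z)=\sum_ng_n(m)z^{n-m}.\tag{11}$$
The convergence is absolute, since $G_1(|s|)<\infty$.

Fix $|z|=1$ with $\theta:=|1-z^d|>0$. If $e\ge1$ and $p_e>0$, the two small trees used in Section 3 contribute $p_0z+p_ep_0^ez^{e+1}$ to $\varphi_2(z,s)$. Hence
$$|\varphi_2(z,s)|\le1-c_e|1-z^e|^2\qquad(|s|\le1).$$
Choose finitely many such $e$ with greatest common divisor $d$. Bézout's identity gives $\theta\le C\max_e|1-z^e|$. So $|\varphi_2(z,s)|\le1-2c_0\theta^2$ for some constant $0<c_0\le1/8$.

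Set $\eta=c_0\theta^2/m$. For $|s|\le1-\eta$,
$$|f(s)|\le1-(1-p_0)\eta,\qquad|f'(s)|\le1-(1-p_1)\eta.$$
Let $|z'-z|\le c_1\eta$, with $c_1$ a sufficiently small constant. Then $|z'f(s)|<1$. Since $|f|,|f'|\le1$ on the unit disc,
$$|\varphi_2(z',s)-\varphi_2(z,s)|\le2c_1\eta,\qquad|\partial_s\varphi_2(z',s)|\le1-c\eta .$$
Thus $\varphi_2(z',\cdot)$ maps the disc $|s|\le1-\eta$ into itself and contracts it by the factor $1-c\eta$. The left side of (11) therefore converges uniformly for these $(z',s)$, and is bounded by $C/\eta$.

Since $(1-\eta)^{-m}\le C$, the function $H_m$ extends analytically to $|z'-z|<c_1\eta$ with bound $C/\eta$. Consequently
$$|H_m^{(i)}(z)|\le C_i\,(m/\theta^2)^{i+1}.$$

Now consider the continuous function $(1-z^d)^Rz^mH_m(z)$ on the unit circle. For $i\le A$, its $i$th derivative is $O(m^{i+1}\theta^{R-2i-2})$, which tends to $0$ at the $d$th roots of unity. So the function is $C^A$, with $A$th derivative $O(m^{A+1})$. Its Fourier coefficient of index $n+Rd$ is $\Delta^Rg_n(m)$. Integrating by parts $A$ times proves the lemma. ∎

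## 5. Proof of Theorem 2

By Lemma 5, the map $x\mapsto\sum_jx(j)D(j,\cdot)$ has the following property:

> (∗) For each $B$ there are $B',C$ such that, if $|x(j)|\le Kj^B$ for all $j$, then $\sum_j|x(j)D(j,m)|\le CKm^{B'}$ for all $m$.

The assertions about (2) follow by induction on $r$.

**Proof of (a).** Let $n\ge2$ be admissible. Multiply
$$G(i,m)=\mathbf 1_{i=m}+\sum_{j\ge1}p(i,j)G(j,m)$$
by $g_n(i)$ and sum over $i$. By (6),
$$g_n(m)=\sum_j\bigl(g_n(j)-g_{n+j}(j)\bigr)G(j,m).$$
Also by (6), $\sum_j(g_n(j)-g_{n+j}(j))=\sum_jg_n(j)p_0^j=t_n$. This gives the exact identity
$$g_n(m)=\pi_mt_n-\sum_{j\in d\mathbb N}\bigl(g_{n+j}(j)-g_n(j)\bigr)D(j,m).\tag{12}$$

For $j=ld$ and $R\ge1$, Newton's formula with remainder reads
$$g_{n+j}(j)-g_n(j)=\sum_{i=1}^{R-1}\binom li\Delta^ig_n(j)+E^R_n(j),$$
$$E^R_n(j)=\sum_{u=0}^{l-R}\binom{l-1-u}{R-1}\Delta^Rg_{n+ud}(j).$$
The coefficients in $E_n^R(j)$ are nonnegative and sum to $\binom lR$.

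Put $\rho^R_n(m)=g_n(m)-\sum_{r<R}\pi_m^{(r)}\Delta^rt_n$. Insert Newton's formula in (12), and in its $i$th term write
$$g_n(j)=\sum_{r<R-i}\pi^{(r)}_j\Delta^rt_n+\rho_n^{R-i}(j).$$
By (2), the terms involving $t_n$ add up to $\sum_{r<R}\pi^{(r)}_m\Delta^rt_n$. What remains is
$$\rho^R_n(m)=-\sum_{j\in d\mathbb N}\Bigl[\sum_{i=1}^{R-1}\binom{j/d}{i}\Delta^i\rho_n^{R-i}(j)+E_n^R(j)\Bigr]D(j,m).\tag{13}$$

We claim that whenever $R,b\ge0$ and $R+b\ge2A+3$, there is $B$ with
$$\Delta^b\rho_n^R(m)=O(m^Bn^{-A}).$$
We argue by induction on $R$. For $R=0$ this is Lemma 6. For $R\ge1$, apply $\Delta^b$ to (13). The induction hypothesis bounds $\Delta^{b+i}\rho^{R-i}_n(j)$. Lemma 6 bounds $\Delta^bE^R_n(j)$, since all indices occurring there are at least $n$. So the bracket is at most $n^{-A}$ times a polynomial in $j$, and (∗) proves the claim. The case $b=0$, with (6), is (a).

**Proof of (b).** Let $\chi(\theta)=\mathbb Ee^{i\theta(\xi-1)}$ and $u_n=nt_n$. By (5) and Fourier inversion, for admissible $n$,
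$$\Delta^ru_n=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}\chi(\theta)^n\bigl(\chi(\theta)^d-1\bigr)^re^{i\theta}\,d\theta .$$
The domain-of-attraction hypothesis gives $1-\chi(\theta)\sim\psi(\theta)\ell(1/|\theta|)$ as $\theta\to0$ [7, §2.6]. Here $\ell$ is slowly varying, $\psi(\theta)=\omega\theta^\alpha$ for $\theta>0$ with $\operatorname{Re}\omega>0$, and $\psi(-\theta)=\overline{\psi(\theta)}$.

Choose $\beta_n=n^{1/\alpha+o(1)}$ with $n\ell(\beta_n)\sim\beta_n^\alpha$, and substitute $\theta=x/\beta_n$. For fixed $x$, we have $\chi^n\to e^{-\psi(x)}$ and $n(\chi^d-1)\to-d\psi(x)$. On the whole range of integration,
$$|\chi|^n\le Ce^{-c|x|},\qquad n|1-\chi|\le C(1+|x|)^3.$$
For $|\theta|$ below a small constant, these follow from Potter's bounds. For the remaining $\theta$, they follow from $|\chi|\le e^{-c}$ and $c\beta_n\le n\le C\beta_n^3$. By dominated convergence,
$$\beta_nn^r\Delta^ru_n\to\frac d{2\pi}\int_{\mathbb R}(-d\psi(x))^re^{-\psi(x)}\,dx=(-d)^r(1/\alpha)_r\cdot\frac d\pi\,\Gamma(1+1/\alpha)\operatorname{Re}\omega^{-1/\alpha}.$$
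The factor $\operatorname{Re}\omega^{-1/\alpha}$ is positive.

Now $\Delta^i(1/n)\sim(-d)^i(1)_i\,n^{-i-1}$. The discrete Leibniz rule and Vandermonde's identity give
$$\Delta^rt_n/t_n\sim(-d)^r(1+1/\alpha)_r\,n^{-r}.$$
We also get $t_n\ge cn^{-2}$ for large $n$.

Apply (a) with $A=R+2$ and $2A+3$ terms, and divide by $t_n$. The terms with $r\ge R$ are $O(m^Bn^{-R})$, which proves the expansion.

Since $\pi^{(1)}_m=-b_m/d$, the case $R=2$ gives the limit of $n\,d_{\rm TV}(L_n,q)$. To see that it is positive, let $b(s)=\sum_m b_ms^m=\sum_jj\pi_jD_j(s)$. By (10),
$$b(f(s))=b(s)-sU'(s),$$
so $b$ is not identically zero. ∎

## 6. Proof of Theorem 3

Put $a=n+1-2m$. For $0\le t\le1$, the product formula for $F$ gives
$$\frac{F(a,2m-t)}{F(a,2m)}=\Bigl(1-\frac t{2m}\Bigr)2^{-t}\bigl(1+O(m/n)\bigr),\qquad \frac{F(a,2m)}m=\frac1{a+m}\binom{2a+2m}{a}.$$
This proves (4). By Stirling's formula, with $\mathrm{Cat}_n$ the Catalan number,
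$$\frac{M(n,m)}{\mathrm{Cat}_n}=4^{1-m}\Bigl(1-\frac1{4m}\Bigr)\exp\Bigl(-\frac{m^2}n+O\Bigl(\frac mn+\frac{m^3}{n^2}\Bigr)\Bigr).\tag{14}$$

The main task is to prove that, for all $\varepsilon,A>0$,
$$N(n,m)=M(n,m)\bigl(1+O(n^{-A})\bigr)\qquad(n^\varepsilon\le m\le n^{1-\varepsilon}).\tag{15}$$

**Step 1: the iteration.** We use the marked Catalan iteration of [4, 5] in different variables. Let $u_0=u$ and $u_{k+1}=(x+u_k)^2$. By the root decomposition, $u_k(x,u)-u_k(x,0)$ counts binary trees of height $k+1$, where $u$ marks pairs of deepest leaves and $x$ marks all other leaves. Hence
$$N(n,m)=[x^au^m]\,Y,\qquad Y=\sum_{k\ge0}\bigl(u_k(x,u)-u_k(x,0)\bigr).$$

Let $\tau=\sqrt{1-4x}$. The fixed points of the iteration are $u_\pm=(1\pm\tau)^2/4$, that is, $u_+=\mathsf C(x)^{-2}$ and $u_-=x^2\mathsf C(x)^2$. The variable $w_k=u_k-u_-$ satisfies
$$w_{k+1}=w_k+v(w_k),\qquad\text{where now } v(w)=w(w-\tau).$$

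Let $\Omega$ be the compact set of values of $\tau$ for $|x|\le1/4$. For $\tau\in\Omega\setminus\{0\}$ we have $\operatorname{Re}\tau>0$ and $|1-\tau^2|\le1$. Hence $|1-\tau|<1<|1+\tau|$. Put
$$\Psi=\frac{\tau}{\log(1+\tau)}=\int_0^1(1+\tau)^t\,dt=\int_0^12^t\,\mathsf C(x)^{-t}\,dt .$$

**Step 2: an approximate solution.** We claim that for each $p\ge1$ there is a polynomial $Q(w)$, with coefficients holomorphic in $\tau$ near $\Omega$, such that
$$\rho(w):=\Psi\log(1+w)-w-Q(w+v(w))+Q(w)=v(w)^ph(w).\tag{16}$$
Here $h$ is jointly holomorphic for $\tau$ near $\Omega$ and $\operatorname{Re}w>-1$.

A jointly holomorphic function that vanishes at $w=0$ and at $w=\tau$ is divisible by $v$. So $Q=0$ works for $p=1$.

Suppose (16) holds for $p$. Add $\int_0^wv(\zeta)^{p-1}l(\zeta)\,d\zeta$ to $Q$, with $l$ affine. Since
$$v(w+tv(w))=v(w)(1+tw)(1+t(w-\tau)),$$
this replaces $h(w)$ by
$$h(w)-\int_0^1\bigl[(1+tw)(1+t(w-\tau))\bigr]^{p-1}\,l(w+tv(w))\,dt .$$
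At $w=0$ and $w=\tau$, the integral equals respectively
$$l(0)\,\frac{1-(1-\tau)^p}{p\tau}\qquad\text{and}\qquad l(\tau)\,\frac{(1+\tau)^p-1}{p\tau}.$$
Both fractions are nonzero on $\Omega$ and equal $1$ at $\tau=0$. We may therefore choose $l(0)$ and $l(\tau)$ so that the new $h$ vanishes at both points. The two required values agree at $\tau=0$, so the slope of $l$ is holomorphic there too. This proves (16) for $p+1$.

In particular, $|\rho(w)|\le C|w|^p$ for $\tau\in\Omega$ and $|w|\le3/4$.

**Step 3: orbit bounds.** Let $n^\varepsilon\le m\le n^{1-\varepsilon}$ with $n$ large. Set
$$\tau_0=\frac m{a+m},\qquad x_0=\frac{1-\tau_0^2}4,\qquad r=\frac{(1+\tau_0)^2}4,\qquad K=\lfloor n^{\varepsilon/2}\rfloor.$$
Then $1/n\le\tau_0\le1/K$.

Let $|x|=x_0$. Positivity of coefficients gives $|u_-|\le r-\tau_0$ and $|u_+|\ge r$. Since $w_k=u_k(x,u)-u_k(x,u_-)$, it also gives, for $r'\ge r-\tau_0$ and $|u|\le r'$,
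$$|w_k|\le2\bigl(u_k(x_0,r')-u_k(x_0,0)\bigr)=2(\bar w_k+e_k).$$
Here $\bar w_k$ and $-e_k$ are the real orbits of $w\mapsto w+w(w-\tau_0)$ with $\bar w_0=r'-r+\tau_0$ and $e_0=r-\tau_0\le1/4$.

From $e_{k+1}=(1-\tau_0-e_k)e_k$ we get $0<e_k\le1/(k+4)$ and $\sum_k e_k\le n$. We use two choices of $r'$.

*(i) $r'=r-1/n$.* Then $\bar w_k$ decreases from $\tau_0-1/n\ge0$, and $\bar w_k-\bar w_{k+1}\ge\bar w_k/n$. Hence for $|u|\le r'$,
$$|u_k|<r,\qquad|w_k|\le\frac2K+\frac2{k+4}\le\frac34,\qquad\sum_k|w_k|\le4n.$$

*(ii) $r'=r+1/(100K)$.* Then $\zeta_k=\bar w_k-\tau_0$ satisfies $\zeta_{k+1}=\zeta_k(1+\tau_0+\zeta_k)$. By induction, $\zeta_k\le(1+2/K)^k/(100K)\le1/K$ for $k\le K$. Hence $|w_k|\le3/4$ for $k\le K$ and $|u|\le r'$.

**Step 4: extracting coefficients.** Let
$$\Lambda(u)=-\Psi\log(1-u/u_+)+Q(u-u_-).$$
We have $1-u_{k+1}/u_+=(1-u_k/u_+)(1+w_k)$. On the disc in (i), both factors have positive real part, so principal logarithms add. By (16),
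$$\Lambda(u_{k+1})-\Lambda(u_k)=-w_k-\rho(w_k).$$
Summing over $k$ shows that $Y-\Lambda(u)+\sum_k\rho(w_k)$ does not depend on $u$. Since $m>\deg Q$ for large $n$,
$$[u^m]Y=\frac{\Psi\,\mathsf C(x)^{2m}}m-\sum_{k\ge0}[u^m]\rho(w_k).$$

Apply Cauchy's estimate on the circle in (ii) for $k\le K$, and on the circle in (i) for $k>K$. The last sum is then at most
$$Cr^{-m}\bigl(Ke^{-cm/K}+nK^{1-p}\bigr)=O(r^{-m}n^{-A-2})$$
in modulus, if $p$ is large enough. The bound is uniform on $|x|=x_0$. Extracting $[x^a]$ and using the integral formula for $\Psi$ gives
$$N(n,m)=M(n,m)+O\bigl(x_0^{-a}r^{-m}n^{-A-2}\bigr).$$

With $y=a/(2a+2m)$ we have $x_0^ar^m=y^a(1-y)^{a+2m}$. The binomial law with parameters $2a+2m$ and $y$ has mode $a$, so
$$\binom{2a+2m}ax_0^ar^m\ge\frac1{2a+2m+1}.$$
By (4), $M(n,m)\ge cn^{-2}x_0^{-a}r^{-m}$. This proves (15).

**Step 5: small $m$.** We may take $A$ to be an integer. By (3) with $R=1$ and by (14), there are an integer $B\ge3$ and numbers $c_m$ such that
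$$N(n,m)/M(n,m)=c_m+O(m^B/n)\qquad(m\le\sqrt n).$$
Explicitly, $c_m=4^{m-1}\kappa^{[m]}/(1-\frac1{4m})$. Comparing with (15) at $n=m^{A+B}$ gives $c_m=1+O(m^{-A})$, which recovers the tail estimate of [4].

So $N/M=1+O(m^{-A})$ for $m\le n^{1/(A+B)}$, and (15) covers the remaining range. The last assertion of the theorem follows from (14) when $m\to\infty$, and from (3) when $m$ is bounded. ∎

## 7. Proof of Theorem 4

**Proof of (a).** The mechanism is the log-periodicity underlying the non-uniqueness of subcritical stationary measures; see [2]. Let $\lambda=\mathbb E\xi<1$. We use two known facts.

- For these laws, $t_n\sim c((1-\lambda)n)^{-4}$ [9; 8, Theorem 19.34]. Hence
$$\mathbb P(|T|>n)\sim(1-\lambda)^{-1}\,\mathbb P\bigl(\xi>(1-\lambda)n\bigr).\tag{17}$$
- Since the variance is finite, $W(s)=\lim_k\lambda^{-k}(1-f_k(s))$ exists and is positive on $[0,1)$ [3, §I.11].

The function $W$ is Lipschitz because $f_k'\le\lambda^k$, and $W(p_0)=\lambda W(0)$. Choose $s\in(0,p_0)$ with $W(s)=\lambda^{1/2}W(0)$, and put $y=s/p_0$.

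*Large forests.* As $j\to\infty$,
$$\mathbb E_jy^L=\sum_{k\ge0}\bigl(f_k(s)^j-s_k^j\bigr)=\Theta(jW(0))+o(1),$$
where
$$\Theta(x)=\sum_{k\in\mathbb Z}\bigl(e^{-x\lambda^{k+1/2}}-e^{-x\lambda^k}\bigr).$$
Indeed, corresponding terms with $|k-\log_{1/\lambda}j|\le K$ differ by $o(1)$. The other terms have arbitrarily small sum for large $K$. This follows by telescoping from $0\le f_k(s)^j-s_k^j\le s_{k+1}^j-s_k^j$, and likewise for $\Theta$.

*Large trees.* Fix $K$ and $\eta>0$. Let $\mathcal E$ be the event that $T$ has a vertex with more than $(1+\eta)(1-\lambda)n$ children, and that deleting its strict descendants leaves at most $K$ vertices. For large $n$ this vertex is unique. Summing over the remaining tree and its marked leaf gives
$$\mathbb P(\mathcal E)=c_K\,\mathbb P\bigl(\xi>(1+\eta)(1-\lambda)n\bigr),\qquad c_K=\frac{\mathbb E[\#\text{leaves};\,|T|\le K]}{p_0}\ \uparrow\ \frac1{1-\lambda}.$$

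Given $\mathcal E$ and the degree of this vertex, its strict descendants form a forest of independent trees. With probability tending to $1$, this forest has height greater than $K$ and, by the law of large numbers, more than $n$ vertices. In that case it contains the last generation of $T$.

Compare with (17), and let $K\to\infty$ and $\eta\to0$. Given $\xi>(1-\lambda)n$, the ratio $\xi/((1-\lambda)n)$ converges in law to a variable $J$ with $\mathbb P(J>t)=t^{-3}$ for $t\ge1$. Since $\Theta(x)$ is continuous and periodic in $\log x$, we obtain
$$\mathbb E\bigl[y^L\bigm||T|>n\bigr]=\mathbb E\,\Theta(x_nJ)+o(1),\qquad x_n=(1-\lambda)W(0)\,n.\tag{18}$$

*Oscillation.* If $E$ is a standard exponential variable, then
$$\Theta(x)=\mathbb P\Bigl(E/x\in\bigcup_k(\lambda^{k+1/2},\lambda^k)\Bigr).$$
So, as a function of $\log x$, $\mathbb E\,\Theta(xJ)$ is a square wave convolved with the laws of $\log E$ and $-\log J$. Their characteristic functions are $\Gamma(1+i\theta)$ and $3/(3+i\theta)$, which never vanish. The first Fourier coefficient of this continuous periodic function is therefore nonzero.

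Since $\log x_n\to\infty$ with increments tending to $0$, (18) does not converge. Hence $\mathbb Ey^{L_n}$ does not converge.

**Proof of (b).** We construct laws $\mu_i$ as in (a), with means $\lambda_i$, and nested closed $\ell^1$-balls $\mathcal B_i$ centred at $\mu_i$ with radii tending to $0$. Start with any such law $\mu_1$.

By (a), the laws of $L_n$ under $\mu_i$ are not Cauchy in total variation. So there are $n_i,n_i'>i$ with
$$d_{\rm TV}(L_{n_i},L_{n_i'})>r_{n_i}+r_{n_i'}.\tag{19}$$
The left side depends continuously on finitely many offspring probabilities. Choose $\mathcal B_i$, inside the previous ball, so small that (19) and $p_0,p_1>0$ hold throughout it.

Obtain $\mu_{i+1}$ from $\mu_i$ by moving mass $(1-\lambda_i)/(2k_i)$ from $0$ to an integer $k_i$. Take $k_i$ so large that $\mu_{i+1}$ lies in the interior of $\mathcal B_i$. Then $\mu_{i+1}$ is again as in (a), and $1-\lambda_{i+1}=(1-\lambda_i)/2$.

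The limit law lies in every $\mathcal B_i$, and it has mean $1$ by monotone convergence. It satisfies (19) for every $i$. By the triangle inequality, $d_{\rm TV}(L_n,q)>r_n$ for $n=n_i$ or $n=n_i'$. ∎
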